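\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{The cyclic integral-series identity for arbitrary labels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cyclic integral-series identity of Hirose, Murahara and Murakami, and its Schur type extension by Fan, Lin and Yu, concern integrals in which every form $dt/t$ is reached by an ascent. We remove this restriction. Every convergent cyclic integral of $dt/t$ and $dt/(1-t)$ is the sum of two explicit series with positive terms, and each series is the integral over an explicit part of the domain. The second series is empty in the case treated before. We also give a positive series for every zigzag integral, and a signed series for cylindric integrals with arbitrarily labeled columns which contains the identity of Fan, Lin and Yu.
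\end{abstract}

\maketitle

\section{Introduction}

The multiple zeta values (MZVs) are the real numbers
\[
\zeta(k_1,\dots,k_r):=\sum_{0<n_1<\cdots<n_r}\frac{1}{n_1^{k_1}\cdots n_r^{k_r}}
\qquad(k_1,\dots,k_r\in\Z_{\ge1},\ k_r\ge2).
\]
Yamamoto \cite{Y1} attached an integral to a finite poset labeled by the forms $dt/t$ and $dt/(1-t)$, and showed that it is a finite sum of MZVs when it converges. An integral-series identity evaluates such an integral as a series read off directly from the poset.

Kaneko-Yamamoto \cite{KY} found an identity of this kind, and Nakasuji-Phuksuwan-Yamasaki \cite{NPY} extended it to Schur MZVs of ribbon type. Hirose-Murahara-Murakami \cite[Theorem 1]{HMM} proved the cyclic version. Hirose-Murahara-Onozuka \cite{HMO} then treated skew shapes with diagonally constant indices, and Fan-Lin-Yu \cite[Main Theorem B]{FLY} recently treated their cyclic analogues. These results enlarge the shape of the poset, but they all keep one restriction on its labels: the form $dt/t$ is always reached by an ascent. Our first result removes it.

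Let $k\ge2$. A \emph{cyclic word} $w=e_1^{\varepsilon_1}\cdots e_k^{\varepsilon_k}$ consists of letters $e_v\in\{x,y\}$, not all equal, and arrows $\varepsilon_v\in\{\up,\dn\}$. We extend both $k$-periodically to $v\in\Z$. Put $\varphi_x(t):=t$, $\varphi_y(t):=1-t$ and
\[
I(w):=\int_{D(w)}\Omega,\qquad \Omega:=\prod_{v=1}^k\frac{dt_v}{\varphi_{e_v}(t_v)},
\]
where, with $t_0:=t_k$,
\[
D(w):=\{t\in(0,1)^k\mid t_{v-1}<t_v\text{ if }\varepsilon_v=\up,\quad t_{v-1}>t_v\text{ if }\varepsilon_v=\dn\}.
\]
We call $w$ \emph{admissible} if every local maximum has the letter $x$ and every local minimum has the letter $y$. Here $v$ is a local maximum if $(\varepsilon_v,\varepsilon_{v+1})=(\up,\dn)$, and a local minimum if $(\varepsilon_v,\varepsilon_{v+1})=(\dn,\up)$. This is Yamamoto's convergence condition, and under it $I(w)$ is a finite sum of MZVs of weight $k$ \cite[Corollary 2.4]{Y1}.

To define the series, let $v^-$ be the largest index less than $v$ with the same letter as $v$, and put
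\[
U:=\{v\in\Z\mid e_v^{\varepsilon_v}=y^\up\text{ or }x^\dn\}.
\]
For a sequence $n=(n_v)_{v\in\Z}$, put
\[
L_v(n):=\sum_{a}n_{\max\{j\le v\,\mid\, e_j=a\}},
\]
where $a$ runs over the letters. Thus $L_v(n)$ is the latest $x$-variable plus the latest $y$-variable. Let $S^+$ and $S^-$ be the sets of $k$-periodic sequences of integers which satisfy $\min_{e_v=x}n_v=0$ and the following conditions:
\begin{equation}\label{eq:S}
\begin{array}{llll}
S^+:\quad& n_{v^-}<n_v\ \ (v\in U),\quad& n_{v^-}\ge n_v\ \ (v\notin U),\quad& n_v>0\ \ (e_v\ne x),\\[2pt]
S^-:& n_{v^-}\le n_v\ \ (v\in U),& n_{v^-}> n_v\ \ (v\notin U),& n_v\ge0\ \ (e_v\ne x).
\end{array}
\end{equation}
We define
\[
\zeta^\pm(w):=\sum_{n\in S^\pm}\frac1{L_1(n)\cdots L_k(n)},\qquad \zeta(w):=\zeta^+(w)+\zeta^-(w).
\]

\begin{thm}[General cyclic integral-series identity]\label{thm:main}
For every admissible cyclic word $w$, we have
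\[
I(w)=\zeta(w).
\]
More precisely, if $\lambda(t):=\prod_{v=1}^k\varphi_{e_v}(t_{v-1})/\varphi_{e_v}(t_v)$, then
\[
\zeta^+(w)=\int_{D(w)\cap\{\lambda(t)<1\}}\Omega,\qquad
\zeta^-(w)=\int_{D(w)\cap\{\lambda(t)>1\}}\Omega.
\]
\end{thm}

The integrals of \cite[Theorem 1]{HMM} are those in which $x^\dn$ does not occur. In that case $S^-$ is empty and the $x$-variables vanish on $S^+$. Hence $\zeta^+(w)$ is the cyclic multiple zeta value of \cite{HMM}, and we recover that theorem. Among the $3^k-2^{k+1}+1$ admissible words of length $k$ with non-empty domain, only $O(((3+\sqrt5)/2)^k)$ avoid $x^\dn$. (The transfer matrices on arrows are $\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, respectively.) The second series is non-empty exactly when both $y^\up$ and $x^\dn$ occur.

We deduce Theorem \ref{thm:main} from our second result, which allows any number of letters and has the same linear forms on both sides. Let $(e_v)$ be a $k$-periodic sequence in a finite alphabet containing $x$, in which every letter occurs, and let $U$ be any $k$-periodic subset of $\Z$. The definitions of $v^-$, $L_v$ and $S^\pm$ still make sense. For $\lambda>0$, extend $u\in\R_{>0}^k$ by $u_{v+k}=\lambda u_v$, and put
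\begin{gather*}
K_\lambda:=\{u\in\R_{>0}^k\mid u_{v^-}<u_v\ (v\in U),\quad u_{v^-}>u_v\ (v\notin U)\},\\
J(\lambda):=\int_{K_\lambda\cap\{u_k=1\}}\frac{du_1\cdots du_{k-1}}{L_1(u)\cdots L_k(u)}.
\end{gather*}

\begin{thm}\label{thm:cone}
For $\alpha\ge0$, the following identities hold in $[0,\infty]$, with the convention $1/0=\infty$:
\[
\sum_{n\in S^+}\prod_{v=1}^k\frac1{L_v(n)+\alpha}=\int_0^1J(\lambda)\lambda^{\alpha}\frac{d\lambda}\lambda,\qquad
\sum_{n\in S^-}\prod_{v=1}^k\frac1{L_v(n)+\alpha}=\int_1^\infty J(\lambda)\lambda^{-\alpha}\frac{d\lambda}\lambda.
\]
\end{thm}

The last two results remove the restriction on labels for the other shapes mentioned above. An \emph{open word} is an expression $w=e_1e_2^{\varepsilon_2}\cdots e_k^{\varepsilon_k}$ with $e_v\in\{x,y\}$. Its integral $I(w)$ is defined as before, without the inequality between $t_k$ and $t_1$. Admissibility is also defined as before, each end point counting as a local maximum or minimum. We put
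\[
\zeta(w):=\sum\frac1{L_1(n)\cdots L_k(n)}.
\]
The sum is over integers $n_1,\dots,n_k$ with $n_v\ge1$ for $e_v=y$ and $n_v\ge0$ for $e_v=x$, such that for $2\le v\le k$ we have $n_{v^-}<n_v$ if $v\in U$ and $n_{v^-}\ge n_v$ if $v\notin U$. In $n_{v^-}$ and $L_v(n)$, the variable of a letter which has not yet occurred is read as $1$ for $y$ and as $0$ for $x$.

\begin{thm}\label{thm:open}
For every admissible open word $w$, we have $I(w)=\zeta(w)$.
\end{thm}

The words starting with $y$ and avoiding $x^\dn$ give the identity of \cite[Section 6.1]{NPY}. Denominators of our kind, for two monotone finite chains of variables, appear already in Kawashima's formula for the differences of multiple harmonic sums \cite[Section 3]{K}.

A \emph{cylindric word} $(w,m)$ is a cyclic word together with a $k$-periodic sequence of integers $m_v\ge0$ such that $|m_v-m_{v-1}|\le1$. We replace $t_v$ by a column of variables $t_{v,1}<\cdots<t_{v,m_v}$ in $(0,1)$, and require consecutive columns to interlace. If $m_v\ne m_{v-1}$, there is only one way to do so and $\varepsilon_v$ plays no role. If $m_v=m_{v-1}$, the largest variable of the two columns is to lie in column $v$ for $\varepsilon_v=\up$, and in column $v-1$ for $\varepsilon_v=\dn$. Let $I(w,m)$ be the integral of $\prod_{v=1}^k\prod_i dt_{v,i}/\varphi_{e_v}(t_{v,i})$ over this domain. We call $(w,m)$ admissible if every column whose top lies above both neighboring columns has the letter $x$, and every column whose bottom lies below both has the letter $y$.

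\begin{thm}\label{thm:cyl}
For every admissible cylindric word $(w,m)$, we have
\[
I(w,m)=\frac1{m_1!\cdots m_k!}\sum_{\pi}\sgn(\pi_1)\cdots\sgn(\pi_k)\prod_{C}\zeta(C).
\]
Here $\pi$ runs over $\prod_{v=1}^k\mathfrak S_{\max(m_{v-1},m_v)}$, and $C$ runs over the strands of $\pi$, which are admissible open or cyclic words (see Section \ref{subsec:strands}).
\end{thm}

For the posets of \cite{HMO} and \cite{FLY}, the signs cancel and Theorem \ref{thm:cyl} becomes the identities proved there. For general cylindric words we have not found a cancellation-free form of the right-hand side.

We prove Theorem \ref{thm:cone} in Section \ref{sec:cone} and deduce Theorem \ref{thm:main} in Section \ref{sec:main}. Sections \ref{sec:open} and \ref{sec:cyl} contain the proofs of Theorems \ref{thm:open} and \ref{thm:cyl}. None of the earlier integral-series identities is used. In Section \ref{sec:app}, we recover the identity for cyclic Schur MZVs, extend the cyclic relation of \cite{HMM} to arbitrary words, and split the sum formula into two series identities.

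\section{Proof of Theorem \ref{thm:cone}}\label{sec:cone}

Throughout this section $\lambda\ne1$. The upper sign refers to $\lambda<1$ and the lower sign to $\lambda>1$.

\subsection{The case of one letter}

Let $r\ge1$, and let $(s_i)_{i\in\Z}$ be a strictly increasing real sequence with $s_{i+r}=s_i/\lambda$. Since $s_i<s_i/\lambda$, we have $\pm s_i>0$ for all $i$. We consider positive real sequences with $u_{i+r}=\lambda u_i$, and $r$-periodic integer sequences with $n_i\ge1$ if $\lambda<1$ and $n_i\ge0$ if $\lambda>1$. Give each $i\in\Z/r\Z$ one of three types, and impose the corresponding conditions:
\[
\begin{array}{c|c|c|c}
\text{type}&u&n\ \ (\lambda<1)&n\ \ (\lambda>1)\\\hline
\text{rise}&u_{i-1}<u_i&n_{i-1}<n_i&n_{i-1}\le n_i\\
\text{fall}&u_{i-1}>u_i&n_{i-1}\ge n_i&n_{i-1}>n_i\\
\text{free}&\text{none}&\text{none}&\text{none}
\end{array}
\]

\begin{lem}\label{lem:one}
For every choice of types, we have
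\[
|s_1\cdots s_r|\int\exp\Bigl(-\sum_{i=1}^ru_i(s_{i+1}-s_i)\Bigr)du_1\cdots du_r
=\sum_n\prod_{i=1}^r\Bigl(\frac{s_i}{s_{i+1}}\Bigr)^{\pm n_i}.
\]
\end{lem}

\begin{proof}
Both sides are finite even when all indices are free. As in the proof of \cite[Theorem 1]{HMM}, we pass to complementary inequalities: on both sides, a fall at $i$ is the difference of a free index and a rise at $i$. So we may assume that there is no fall.

Suppose first that some index is free. The quantities $|s_i|\,du_i$, $u_i(s_{i+1}-s_i)$ and $s_i/s_{i+1}$ are $r$-periodic, so we may shift the indices and assume that $1$ is free. Both sides then factor over the maximal blocks $\{a,\dots,b\}$ in which $a$ is free and $a+1,\dots,b$ are rises. In such a block, put $\delta_a=u_a$ and $\delta_i=u_i-u_{i-1}$ for $a<i\le b$. The $\delta_i$ are independent positive variables, and
\[
\sum_{i=a}^bu_i(s_{i+1}-s_i)=\sum_{i=a}^b\delta_i(s_{b+1}-s_i).
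\]
Thus the block contributes $\prod_{i=a}^b|s_i|/(s_{b+1}-s_i)$ to the left-hand side. The same substitution for $n$ turns its contribution to the right-hand side into
\[
\prod_{i=a}^b\sum_{d\ge1}\Bigl(\frac{s_i}{s_{b+1}}\Bigr)^d\quad(\lambda<1),\qquad
\prod_{i=a}^b\sum_{d\ge0}\Bigl(\frac{s_{b+1}}{s_i}\Bigr)^d\quad(\lambda>1),
\]
which is the same product.

Suppose next that all indices are rises. If $\lambda<1$, the conditions $u_0<\cdots<u_r=\lambda u_0$ and $n_0<\cdots<n_r=n_0$ have no solutions, and both sides vanish. If $\lambda>1$, then $n$ is constant and the right-hand side is $(1-\lambda^{-1})^{-1}$. On the left, the substitution $\delta_i=u_i-u_{i-1}$ $(1\le i\le r)$ has determinant $1-\lambda^{-1}$. It maps the domain onto $\R_{>0}^r$, since $\sum_i\delta_i=(\lambda-1)u_0$. As $u_{i-1}s_i$ is $r$-periodic,
\[
\sum_{i=1}^ru_i(s_{i+1}-s_i)=-\sum_{i=1}^rs_i\delta_i=\sum_{i=1}^r|s_i|\delta_i.
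\]
Hence the left-hand side is also $(1-\lambda^{-1})^{-1}$.
\end{proof}

\begin{example}
Let $r=2$, with a fall at $1$ and a rise at $2$. For $\lambda<1$, the conditions are $u_1<u_2$ and $1\le n_1<n_2$, and both sides equal $\frac{\lambda}{1-\lambda}\cdot\frac{s_2}{s_3-s_2}$. For $\lambda>1$, they are $\lambda u_1<u_2$ and $0\le n_1<n_2$, and both sides equal $\frac{\lambda}{\lambda-1}\cdot\frac{|s_3|}{s_3-s_2}$.
\end{example}

\subsection{Proof of Theorem \ref{thm:cone}}

We separate the letters by Schwinger's formula $1/L=\int_0^\infty\exp(-\sigma L)\,d\sigma$. All integrands below are non-negative, so sums and integrals may be interchanged. Fix a continuous function $h\ge0$ on $\R_{>0}$ with $\int_0^\infty h(\rho)\,d\rho/\rho=1$.

Extend $s\in\R^k$ by $s_{v+k}=s_v/\lambda$, and put $\sigma_v=s_{v+1}-s_v$. The linear map $(s_1,\dots,s_k)\mapsto(\sigma_1,\dots,\sigma_k)$ has determinant of absolute value $|\lambda^{-1}-1|$. We have $\sigma\in\R_{>0}^k$ if and only if $s$ is strictly increasing, and then $\pm s_v>0$ for all $v$. Regarding $s_1$ as a linear form in $\sigma$, we have
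\begin{equation}\label{eq:schwinger}
J(\lambda)=\int_{\R_{>0}^k}h(|s_1|)\,d\sigma\int_{K_\lambda}\exp\Bigl(-\sum_{v=1}^k\sigma_vL_v(u)\Bigr)du.
\end{equation}
Indeed, substitute $u=\rho u'$ with $u_k'=1$, and $\sigma=\sigma'/\rho$. Then $d\sigma\,du=d\sigma'\,du_1'\cdots du_{k-1}'\,d\rho/\rho$. The integration over $\rho$ removes $h$, and the integration over $\sigma'$ gives $\prod_vL_v(u')^{-1}$.

Let $v^+$ be the smallest index greater than $v$ with the same letter as $v$. The variable $u_v$ occurs in $L_j(u)$ exactly when $v\le j<v^+$, and $\sigma_ju_v$ is unchanged if we add $k$ to both $j$ and $v$. Therefore
\[
\sum_{j=1}^k\sigma_jL_j(u)=\sum_{v=1}^ku_v(s_{v^+}-s_v).
\]
Put $q_v:=(s_v/s_{v+1})^{\pm1}\in(0,1)$ and $Q:=q_1\cdots q_k=\lambda^{\pm1}$. For the same reason, every $k$-periodic $n$ satisfies
\[
q^{L(n)}:=\prod_{j=1}^kq_j^{L_j(n)}=\prod_{v=1}^k\Bigl(\frac{s_v}{s_{v^+}}\Bigr)^{\pm n_v}.
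\]
The inequalities defining $K_\lambda$ only compare variables with the same letter. Thus the inner integral in \eqref{eq:schwinger} is a product over the letters $a$, and Lemma \ref{lem:one} applies to each subsequence $(s_v)_{e_v=a}$. We obtain
\begin{equation}\label{eq:product}
\int_{K_\lambda}\exp\Bigl(-\sum_{v=1}^k\sigma_vL_v(u)\Bigr)du=\frac1{|s_1\cdots s_k|}\sum_{n\in T^\pm}q^{L(n)}.
\end{equation}
Here $T^+$ (resp.\ $T^-$) is the set of $k$-periodic sequences of positive (resp.\ non-negative) integers which satisfy the inequalities between $n_{v^-}$ and $n_v$ in the first (resp.\ second) line of \eqref{eq:S}.

Every element of $T^+$ (resp.\ $T^-$) arises uniquely from an element of $S^+$ (resp.\ $S^-$) by adding one integer $d\ge1$ (resp.\ $d\ge0$) to all the $x$-variables. This multiplies $q^{L(n)}$ by $Q^d$, and in both cases $\sum_dQ^d=|\lambda^{-1}-1|^{-1}$. This factor cancels the determinant of $s\mapsto\sigma$. Hence \eqref{eq:schwinger} and \eqref{eq:product} give
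\[
J(\lambda)=\int_{s_1<\cdots<s_k<s_1/\lambda}h(|s_1|)\sum_{n\in S^\pm}q^{L(n)}\prod_{v=1}^k\frac{ds_v}{|s_v|}.
\]
Multiply by $\lambda^{\pm\alpha}d\lambda/\lambda=Q^\alpha d\lambda/\lambda$ and integrate over $\lambda<1$ (resp.\ $\lambda>1$). The map
\[
(\lambda,s_1,\dots,s_k)\mapsto(|s_1|,q_1,\dots,q_k)
\]
is a bijection from the resulting domain onto $\R_{>0}\times(0,1)^k$. In logarithmic coordinates it is linear with determinant of absolute value $1$. The integration over $|s_1|$ removes $h$, and there remains
\[
\sum_{n\in S^\pm}\prod_{v=1}^k\int_0^1q_v^{L_v(n)+\alpha}\frac{dq_v}{q_v}
=\sum_{n\in S^\pm}\prod_{v=1}^k\frac1{L_v(n)+\alpha}.
\]
This proves Theorem \ref{thm:cone}.

\section{Proof of general cyclic integral-series identity}\label{sec:main}

\subsection{Homogeneous coordinates}

We return to a cyclic word $w$ in $x$ and $y$. Given $(\lambda,u)\in\R_{>0}^{k+1}$, let $X_v$ (resp.\ $Y_v$) be $u_j$ for the largest $j\le v$ with $e_j=x$ (resp.\ $e_j=y$). Put
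\[
L_v:=L_v(u)=X_v+Y_v,\qquad t_v:=Y_v/L_v.
\]
The sequence $(t_v)$ is $k$-periodic.

\begin{lem}\label{lem:change}
The map $(\lambda,u)\mapsto(L_0,t_1,\dots,t_k)$ is a diffeomorphism from $\R_{>0}^{k+1}$ onto $\R_{>0}\times(0,1)^k$. Under it, $\lambda=\lambda(t)$, the condition $u\in K_\lambda$ is equivalent to $t\in D(w)$, and
\begin{equation}\label{eq:jacobian}
\frac{d\lambda}\lambda\prod_{v=1}^k\frac{du_v}{L_v}=\frac{dL_0}{L_0}\,\Omega
\end{equation}
as measures.
\end{lem}

\begin{proof}
We have $\varphi_x(t_v)L_v=Y_v$ and $\varphi_y(t_v)L_v=X_v$. Since $Y_v=Y_{v-1}$ for $e_v=x$ and $X_v=X_{v-1}$ for $e_v=y$, we get
\begin{equation}\label{eq:step}
\varphi_{e_v}(t_v)L_v=\varphi_{e_v}(t_{v-1})L_{v-1}.
\end{equation}
Hence $\lambda=L_k/L_0=\lambda(t)$. Conversely, given $L_0$ and $t$, we define $L_v$ by \eqref{eq:step} and put $\lambda=\lambda(t)$ and $u_v=(1-\varphi_{e_v}(t_v))L_v$. This is a smooth inverse.

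We also have $u_v-u_{v^-}=L_v-L_{v-1}$. By \eqref{eq:step}, this has the sign of $t_v-t_{v-1}$ for $e_v=y$, and the opposite sign for $e_v=x$. By the definition of $U$, it follows that $u\in K_\lambda$ if and only if $t\in D(w)$.

To prove \eqref{eq:jacobian}, we work in $\R_{>0}^{k+2}$ with independent coordinates $X_0,Y_0,u_1,\dots,u_k$. We define $X_v,Y_v,L_v,t_v$ for $0\le v\le k$ by the same rules, now without periodicity. Then $\varphi_{e_v}(t_v)L_v=L_v-u_v$ is one of $X_0,Y_0,u_1,\dots,u_{v-1}$. Modulo the differentials of these coordinates, we thus have $dt_v/\varphi_{e_v}(t_v)\equiv\pm du_v/L_v$. Consequently
\begin{equation}\label{eq:wedge}
d\log X_0\wedge d\log Y_0\wedge\bigwedge_{v=1}^k\frac{du_v}{L_v}
=\pm\, d\log X_0\wedge d\log Y_0\wedge\bigwedge_{v=1}^k\frac{dt_v}{\varphi_{e_v}(t_v)}.
\end{equation}
Put $\xi=\log(X_k/X_0)$ and $\eta=\log(Y_k/Y_0)$. Since both letters occur, $X_k$ and $Y_k$ are among $u_1,\dots,u_k$. So, up to sign, we may replace the first two factors on the left of \eqref{eq:wedge} by $d(\eta-\xi)\wedge d\xi$. On the right we may replace them by $d(\eta-\xi)\wedge d\log L_0$, because
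\[
d\log X_0\wedge d\log Y_0=\pm\, d\log\frac{Y_0}{X_0}\wedge d\log L_0,\qquad
\eta-\xi=\log\frac{t_k}{1-t_k}-\log\frac{Y_0}{X_0}.
\]
As $d(\eta-\xi)$ vanishes nowhere, the forms $d\xi\wedge\bigwedge_v du_v/L_v$ and $d\log L_0\wedge\bigwedge_v dt_v/\varphi_{e_v}(t_v)$ agree up to sign on the hypersurface $\eta=\xi$. This hypersurface is the space of $(\lambda,u)$, with $\xi=\log\lambda$. Thus \eqref{eq:jacobian} holds.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By homogeneity, $J(\lambda)=\int_{K_\lambda}h(L_0)\prod_{v=1}^kdu_v/L_v$, with $h$ as in Section \ref{sec:cone}. Hence Theorem \ref{thm:cone} and Lemma \ref{lem:change} give
\[
\sum_{n\in S^\pm}\prod_{v=1}^k\frac1{L_v(n)+\alpha}=\int_{D(w)\cap\{\lambda(t)^{\pm1}<1\}}\lambda(t)^{\pm\alpha}\,\Omega\qquad(\alpha\ge0).
\]
The case $\alpha=0$ is the second assertion of the theorem. For admissible $w$ the integrals are finite, so no denominator vanishes and both series converge.

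Choose $v$ with $e_v=y$ and $e_{v+1}=x$. Then $\lambda(t)$ is $t_v/(1-t_v)$ times a function of the other variables, so the set $\{\lambda(t)=1\}$ has measure zero. Adding the two identities, we obtain $I(w)=\zeta(w)$.

\section{Proof of Theorem \ref{thm:open}}\label{sec:open}

\subsection{Beta densities}

For integers $a\ge1$ and $b\ge0$, put
\[
\beta_{a,b}(t):=\frac{(a+b)!}{(a-1)!\,b!}t^{a-1}(1-t)^b.
\]
This is the density of the $a$-th smallest of $a+b$ independent uniform points of $(0,1)$. In particular $\int_0^1\beta_{a,b}=1$. The next lemma is the classical relation between the beta and negative binomial distributions.

\begin{lem}\label{lem:beta}
For $0<t<1$, we have
\begin{align*}
\frac1{1-t}\int_0^t\beta_{a,b}&=\sum_{c>a}\frac{\beta_{c,b}(t)}{c+b},&
\frac1{1-t}\int_t^1\beta_{a,b}&=\sum_{1\le c\le a}\frac{\beta_{c,b}(t)}{c+b},\\
\frac1t\int_0^t\beta_{a,b}&=\sum_{0\le c\le b}\frac{\beta_{a,c}(t)}{a+c},&
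\frac1t\int_t^1\beta_{a,b}&=\sum_{c>b}\frac{\beta_{a,c}(t)}{a+c}.
\end{align*}
\end{lem}

\begin{proof}
Toss repeatedly a coin which shows heads with probability $t$. Then $\int_0^t\beta_{a,b}$ is the probability of at least $a$ heads in the first $a+b$ tosses. This is the event that the $a$-th head precedes the $(b+1)$-st tail. Now
\[
(1-t)\frac{\beta_{c,b}(t)}{c+b}=\binom{c-1+b}{b}t^{c-1}(1-t)^{b+1}
\]
is the probability that exactly $c-1$ heads precede the $(b+1)$-st tail. Decomposing the event and its complement according to $c$ gives the first line. Likewise $t\beta_{a,c}(t)/(a+c)$ is the probability that exactly $c$ tails precede the $a$-th head, and this gives the second line.
\end{proof}

\subsection{Proof of Theorem \ref{thm:open}}

Put $f_1=1/\varphi_{e_1}$. For $v\ge2$, let $f_v(t)$ be $\varphi_{e_v}(t)^{-1}\int_0^tf_{v-1}$ if $\varepsilon_v=\up$, and $\varphi_{e_v}(t)^{-1}\int_t^1f_{v-1}$ if $\varepsilon_v=\dn$. Then $I(w)=\int_0^1f_k$. We claim that
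\[
f_v(t)=\sum_{n_1,\dots,n_v}\frac{\beta_{a,b}(t)}{L_1(n)\cdots L_v(n)},
\]
where the $n_i$ satisfy the conditions in the definition of $\zeta(w)$, and $a$ and $b$ are the latest $y$-variable and the latest $x$-variable at the index $v$. For $v=1$, this is one of the geometric series
\[
\frac1{1-t}=\sum_{c\ge1}\frac{\beta_{c,0}(t)}{c},\qquad\frac1t=\sum_{c\ge0}\frac{\beta_{1,c}(t)}{1+c}.
\]
The four identities of Lemma \ref{lem:beta} are the induction steps for $y^\up$, $y^\dn$, $x^\up$ and $x^\dn$, in this order. Integrating the case $v=k$ over $(0,1)$ proves the theorem.

\section{Proof of Theorem \ref{thm:cyl}}\label{sec:cyl}

\subsection{Interlacing and strands}\label{subsec:strands}

We use the well-known expression of interlacing as a determinant. Determinants play a related role in \cite{HMO} and \cite{Y2}. First we fix the arrows which played no role in the definition of $I(w,m)$:
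\begin{equation}\label{eq:arrows}
\begin{aligned}
&\text{if }m_v>m_{v-1},&&\text{take }\varepsilon_v=\up\text{ for }e_{v-1}=y\text{ and }\varepsilon_v=\dn\text{ for }e_{v-1}=x;\\
&\text{if }m_v<m_{v-1},&&\text{take }\varepsilon_v=\up\text{ for }e_v=x\text{ and }\varepsilon_v=\dn\text{ for }e_v=y.
\end{aligned}
\end{equation}
Let $\chi_v(c,c')$ be the indicator of $c<c'$ if $\varepsilon_v=\up$, and of $c\ge c'$ if $\varepsilon_v=\dn$. Let $a$ and $b$ be real tuples of lengths $m_{v-1}$ and $m_v$, and put $M=\max(m_{v-1},m_v)$. If the lengths differ, we pad the shorter tuple to length $M$. For $\up$, we put $-\infty$ before $a$ or $+\infty$ after $b$. For $\dn$, we put $+\infty$ after $a$ or $-\infty$ before $b$. Then $\chi_v(a_i,b_j)=1$ whenever one argument is the added entry. Put
\[
\Delta_v(a,b):=\det(\chi_v(a_i,b_j))_{1\le i,j\le M}.
\]

\begin{lem}\label{lem:det}
For strictly increasing $a$ and $b$, the determinant $\Delta_v(a,b)$ is the indicator of
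\[
a_1<b_1\le a_2<\cdots\le a_M<b_M\quad(\varepsilon_v=\up),\qquad
b_1\le a_1<b_2\le\cdots<b_M\le a_M\quad(\varepsilon_v=\dn).
\]
\end{lem}

\begin{proof}
For $\up$, replace each row except the last by its difference with the next row. The $(i,j)$ entry becomes the indicator of $a_i<b_j\le a_{i+1}$, with no upper bound for $i=M$. Each column has at most one non-zero entry, whose row index is non-decreasing in $j$. So the matrix is singular unless it is the identity matrix. For $\dn$, take the difference with the preceding row instead.
\end{proof}

Let $\pi=(\pi_1,\dots,\pi_k)$ be as in Theorem \ref{thm:cyl}. For each $v$, pad the columns $v-1$ and $v$ as above. Link the $i$-th entry of the former to the $\pi_v(i)$-th entry of the latter, unless one of the two is the added entry. Each variable is linked to at most one variable on either side, so the variables fall into paths and cycles. We call them the \emph{strands} of $\pi$. We read a strand in the direction of increasing $v$, with the letter $e_v$ on a variable of column $v$ and the arrow $\varepsilon_v$ on a link entering column $v$. This gives an open or a cyclic word.

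\begin{lem}\label{lem:strand}
If $(w,m)$ is admissible, then every strand is admissible.
\end{lem}

\begin{proof}
Suppose that a strand has a local maximum in a column $v$ with $e_v=y$. Either the strand starts there, so that $m_v>m_{v-1}$, or it enters by $\up$, so that $m_v\ge m_{v-1}$ by \eqref{eq:arrows}. In both cases the top of column $v$ lies above column $v-1$. Similarly, either the strand ends there and $m_{v+1}<m_v$, or it leaves by $\dn$ and $m_{v+1}\le m_v$ by \eqref{eq:arrows}. So the top of column $v$ also lies above column $v+1$, contrary to admissibility. The rule \eqref{eq:arrows} is invariant under exchanging $x$ with $y$ and $\up$ with $\dn$, so the same argument excludes a local minimum with the letter $x$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cyl}}

Write $\mathbf t_v$ for the $v$-th column. The function $\prod_{v=1}^k\Delta_v(\mathbf t_{v-1},\mathbf t_v)$ is symmetric in the variables of each column, since exactly two factors involve them and both are alternating. By Lemma \ref{lem:det}, on increasing columns it is almost everywhere the indicator of the domain of $I(w,m)$. Therefore
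\[
m_1!\cdots m_k!\,I(w,m)=\int_{(0,1)^{m_1+\cdots+m_k}}\prod_{v=1}^k\Bigl(\Delta_v(\mathbf t_{v-1},\mathbf t_v)\prod_{i=1}^{m_v}\frac{dt_{v,i}}{\varphi_{e_v}(t_{v,i})}\Bigr).
\]
Expand the determinants. The term indexed by $\pi$ has the integral $\prod_v\sgn(\pi_v)\prod_CI(C)$, which is finite by Lemma \ref{lem:strand}. Theorems \ref{thm:main} and \ref{thm:open} give $I(C)=\zeta(C)$, and the proof is complete.

\section{Applications of Theorems \ref{thm:main} and \ref{thm:cyl}}\label{sec:app}

\subsection{Proof of the identity for cyclic Schur MZVs}

In \cite{FLY}, a diagonal with $d$ boxes and exponent $l$ gives a $y$-column followed by $l-1$ $x$-columns, all of size $d$, and each of these $x$-columns has the arrow $\up$. The posets of \cite{HMO} are obtained when some diagonal is empty. So assume that
\[
m_v=m_{v-1}\quad\text{and}\quad\varepsilon_v=\up\qquad\text{whenever }e_v=x.
\]
Then no strand contains $x^\dn$, and every open strand starts with $y$. Hence $\zeta^-(C)=0$ for cyclic strands, and all $x$-variables vanish in the remaining series.

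Use the denominators $\ell_{v,i}\in\Z_{\ge1}$ attached to the variables $t_{v,i}$ as summation variables. A link from $\ell$ to $\ell'$ entering column $v$ imposes $\chi_v(\ell,\ell')=1$ if $e_v=y$, and $\ell=\ell'$ if $e_v=x$. Summing over $\pi$ in Theorem \ref{thm:cyl}, we get
\[
I(w,m)=\frac1{m_1!\cdots m_k!}\sum_{\ell}\ \prod_{e_v=y}\Delta_v(\ell_{v-1},\ell_v)\prod_{e_v=x}\det(\delta_{\ell_{v-1,i},\ell_{v,j}})_{i,j}\prod_{v,i}\frac1{\ell_{v,i}},
\]
where $1\le v\le k$ and $\delta$ is Kronecker's delta. The summand is symmetric in each column and vanishes if a column has a repeated entry. We may therefore drop the factorials and sum over strictly increasing columns. Then each $x$-column repeats the preceding column. By Lemma \ref{lem:det}, the remaining conditions say that the $y$-columns are the diagonals of a semi-standard cyclic tableau. Thus the right-hand side is the cyclic Schur MZV, and we obtain \cite[Main Theorem B]{FLY}.

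\subsection{Cyclic relation for arbitrary words}

For a word $z$ in $x$ and $y$, let $|z|$ be its length, and let $z^\varepsilon$ be the result of putting the arrow $\varepsilon$ on all its letters.

\begin{cor}
For an admissible cyclic word $w=e_1^{\varepsilon_1}\cdots e_k^{\varepsilon_k}$ and a non-empty word $z$, we have
\[
\sum_{z=z_1\cdots z_k}(-1)^{\sum_{\varepsilon_v=\dn}|z_v|}\,\zeta\bigl((z_1e_1)^{\varepsilon_1}\cdots(z_ke_k)^{\varepsilon_k}\bigr)=0,
\]
where the sum is over the factorizations of $z$ into $k$ possibly empty words.
\end{cor}

\begin{proof}
For $t\in D(w)$, the path $t_0\to t_1\to\cdots\to t_k$ is a loop in $(0,1)$, so the iterated integral of $z$ along it vanishes. Expand it by the path composition formula. A descending segment contributes the sign $(-1)^{|z_v|}$. Integrating against $\Omega$ over $D(w)$ gives the assertion with $I$ in place of $\zeta$. The inserted letters create no new local extrema, so Theorem \ref{thm:main} applies to every term.
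\end{proof}

The case where $z=y$ and $w$ avoids $x^\dn$ is \cite[Theorem 2]{HMM}. As shown there, it already contains the cyclic sum formula and the derivation relation.

\subsection{Splitting of the sum formula}

Let $p,q\ge1$, and put
\[
R(a,b):=\prod_{i=0}^p\frac1{a_i+b_q}\prod_{j=0}^q\frac1{a_p+b_j}.
\]
We write $\{1\}^p$ for $p$ repetitions of $1$.

\begin{cor}
We have
\begin{align*}
\sum_{\substack{0<a_0<\cdots<a_p\\0=b_0<\cdots<b_q}}R(a,b)&=\zeta(\{1\}^p,q+2),\\
\sum_{\substack{0\le a_0\le\cdots\le a_p,\ a_0<a_p\\0=b_0\le\cdots\le b_q,\ b_0<b_q}}R(a,b)&=\zeta(p+q+2)-\zeta(\{1\}^p,q+2).
\end{align*}
\end{cor}

\begin{proof}
The two sums are $\zeta^+(w)$ and $\zeta^-(w)$ for $w=y^\dn(y^\up)^px^\up(x^\dn)^q$, which has length $k=p+q+2$. Here
\[
\lambda(t)=\frac{t_{p+1}(1-t_k)}{(1-t_{p+1})t_k}.
\]
So $\lambda(t)<1$ means $t_{p+1}<t_k$, which orders the variables totally, with the word $y^{p+1}x^{q+1}$. This gives the first identity.

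Reading the cycle in the opposite direction gives the word $w'=y^\dn(x^\up)^{q+1}(y^\dn)^p$, with $I(w')=I(w)$. For $w'$ the set $U$ is empty, so Theorem \ref{thm:main} gives $I(w')=\zeta(k)$. This is the sum formula, in the form used in \cite[Section 5.4]{HMM}. The second identity follows from $\zeta^-(w)=I(w)-\zeta^+(w)$.
\end{proof}

\begin{example}
For $p=q=1$, the two sums differ only by the terms with $a_0=0$. These add up to
\[
\sum_{a,b\ge1}\frac1{ab(a+b)^2}=\sum_{a,b\ge1}\Bigl(\frac1a+\frac1b\Bigr)\frac1{(a+b)^3}=2\zeta(1,3).
\]
Comparing the two halves of a single integral therefore gives Euler's relation $\zeta(4)=4\zeta(1,3)$.
\end{example}

\end{document}
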